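\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\allowdisplaybreaks

\title{Tightness and Oscillation of the Entropy Bound for the Shortest DNF of a Random Boolean Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniformly random Boolean function of $n$ variables, and write the expected number of terms in its shortest disjunctive normal form as $K_n2^n/(\log_2 n\log_2\log_2 n)$. Kuznetsov showed in 1983 that $K_n\ge 1-o(1)$. Pippenger gave in 2003 an upper bound that moves between $1.388$ and $1.542$. We prove that Kuznetsov's constant is optimal: $K_n=1+o(1)$ on an infinite sequence of explicit intervals of $n$. We also prove that $K_n$ stays bounded away from $1$ on a second sequence of intervals, so that $K_n$ has no limit. Finally, we show that $K_n\le 1.089$ for all large $n$. The proofs treat a normal form as a hypergraph and the function as its projection, and they build on the entropy comparison used in~\cite{BGPY} for recovering a hypergraph from its projection.
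\end{abstract}

\section{Introduction}

A disjunctive normal form (DNF) writes a Boolean function as an OR of terms, each of which is an AND of literals. Geometrically, it covers the set $f^{-1}(1)\subset\{0,1\}^n$ by subcubes contained in that set. Minimizing the number of terms is the basic problem of two-level logic synthesis. The worst case is easy: parity needs $2^{n-1}$ terms and no function needs more.

This paper concerns the typical case, which has been studied since the 1960s. Let $\ell(f)$ be the least number of terms in a DNF for $f$, and let $\ell(n)$ be its average over all functions of $n$ variables. Nigmatullin proved that $\ell(f)=(1+o(1))\ell(n)$ for almost all $f$; see~\cite{Pip} for a proof and for the early history. Write $\lg=\log_2$ and
\[
\Lambda=\lg n\cdot\lg\lg n,\qquad K_n=\frac{\ell(n)\,\Lambda}{2^n}.
\]
Kuznetsov~\cite{Kuz} proved that $K_n\ge 1-o(1)$, and Korshunov~\cite{Kor} proved that $K_n$ is bounded. The best upper bound known to us is due to Pippenger~\cite{Pip}. Using an optimized R\"odl nibble, he bounded $K_n$ asymptotically by a function that oscillates between $1.38826\ldots$ and $1.54169\ldots$. These results leave two questions. Can Kuznetsov's constant be improved? Does $K_n$ converge, so that the oscillation comes only from the method? We answer both in the negative.

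Our starting point is the work of Bresler, Guo, Polyanskiy and Yao~\cite{BGPY} on a different problem, that of recovering a random hypergraph from the union of the cliques on its hyperedges. Their partial recovery threshold is the density at which the hypergraph acquires more entropy than its projection can hold. To prove this, they draw a second preimage from the posterior and count the preimages using the fact that every hyperedge must be a clique of the projection. A DNF is also a hypergraph, with subcubes as hyperedges, and the function is its projection. Kuznetsov's bound is the point where these two entropies agree. We ask whether a typical function still has a preimage at that point.

The answer depends on $n$ because the size of a subcube is a power of two. The relevant parameter is the \emph{phase}
\[
\sigma_n=2^{D_n}/\Lambda\in(1/2,1],\qquad\text{where } D_n=\lfloor\lg\Lambda\rfloor .
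\]
Since $\Lambda\to\infty$ and the ratio of its consecutive values tends to $1$, the phase enters every open subinterval of $(1/2,1)$ infinitely often.

\subsection{Main results}

Our first result gives the asymptotics of $\ell(n)$ for a range of phases.

\begin{theorem}[Tightness]\label{thm:tight}
As $n\to\infty$ through the integers with $\ln2\le\sigma_n\le0.77$,
\[
\ell(n)=(1+o(1))\frac{2^n}{\lg n\,\lg\lg n}.
\]
\end{theorem}

The same construction loses less than $9\%$ at any phase. Let $h$ be the binary entropy function in nats. Let $\gamma_*\in(0.157,0.158)$ solve $\ln(2\gamma)-h(\gamma)/\ln(1-\gamma)=2\ln2$, and set $K_*=-\ln(1-\gamma_*)/\gamma_*\approx1.088$.

\begin{theorem}[Upper Bound for All Phases]\label{thm:upper}
$K_n\le K_*+o(1)$.
\end{theorem}

Some loss is unavoidable, as the next result shows.

\begin{theorem}[Strict Gap]\label{thm:gap}
For every $\epsilon>0$ there is $\delta>0$ such that $K_n\ge1+\delta$ for all sufficiently large $n$ with $0.95\le\sigma_n\le1-\epsilon$.
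\end{theorem}

\begin{corollary}[Oscillation]
$1=\liminf K_n<\limsup K_n\le K_*$. In particular, there is no constant $K$ such that $\ell(n)\sim K2^n/(\lg n\lg\lg n)$.
\end{corollary}

We prove Theorems~\ref{thm:tight} and~\ref{thm:upper} in Subsection~\ref{sub:average} and Theorem~\ref{thm:gap} in Subsection~\ref{sub:gap}, using results whose proofs are in the appendices. Table~\ref{tab} compares the bounds. We do not determine the value of $\limsup K_n$, and the endpoints $0.77$ and $0.95$ are not optimized.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Phase $\sigma_n$ & Earlier bounds \cite{Kuz,Pip} & This paper\\
\hline
$[\ln2,\,0.77]$ & $[1,\,P(n)]$ & $1$\\
$[0.95,\,1-\epsilon]$ & $[1,\,P(n)]$ & $[1+\delta,\,1.089]$\\
any & $[1,\,P(n)]$ & $[1,\,1.089]$\\
\hline
\end{tabular}
\caption{Bounds on $K_n$, up to $o(1)$. Pippenger's function $P(n)$ takes values between $1.388$ and $1.542$.}
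\label{tab}
\end{table}

\subsection{Notation}

Let $N=2^n$. A \emph{cube} of dimension $d$ is a subset of $\{0,1\}^n$ obtained by fixing all but $d$ coordinates, which are called \emph{free}. Its \emph{faces} are the cubes it contains. An \emph{implicant} of $f$ is a cube on which $f$ equals $1$.

Entropy $H$ and mutual information $I$ are measured in nats, and $\KL(a\|b)$ is the relative entropy of $\mathrm{Ber}(a)$ with respect to $\mathrm{Ber}(b)$. The letter $\xi$ denotes a quantity that is $O((\ln n)^{-C})$ for every constant $C$. It may change from line to line, and it is uniform over the points, cubes and times under discussion.

\subsection{Random function model and preimages}

From now on the values $f(x)$, $x\in\{0,1\}^n$, are independent fair bits. The \emph{projection} of a family $\cH$ of cubes is the indicator function of their union. A DNF for $f$ is then a \emph{preimage} of $f$, that is, a family with projection $f$. The number $\ell(n)$ is the expected size of a smallest preimage.

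\section{Overview of main ideas}

\subsection{The entropy of a preimage}\label{sub:entropy}

The following bound is a general form of the step in \cite[Appendices A and F]{BGPY} that restricts hyperedges to the cliques of the observed graph.

\begin{lemma}\label{lem:count}
Let $\mathcal Q$ be a set of cubes determined by a random variable $Z$, with $\E|\mathcal Q|\le Q$. If $\cH\subset\mathcal Q$ is random and $\E|\cH|=m$, then $H(\cH\mid Z)\le m\ln(eQ/m)$.
\end{lemma}

\begin{proof}
Let $q_C=\Pr[C\in\cH\mid Z]$. By subadditivity, $H(\cH\mid Z)\le\E\sum_{C\in\mathcal Q}q_C\ln(e/q_C)$. Now apply Jensen's inequality.
\end{proof}

This recovers Kuznetsov's bound, for which an entropy proof also appears in~\cite{Pip}. A given point lies in an implicant of dimension at least $d$ with probability at most
\begin{equation}\label{eq:large}
n^d\,2^{-2^d},
\end{equation}
which is $o(1)$ for $d=D_n+2$. So the terms of dimension at most $D_n+1$ in a shortest DNF determine $f$ up to $o(N)$ errors on average, and their entropy is at least $N\ln2-o(N)$. If $\ell(n)=o(N)$, Lemma~\ref{lem:count} bounds this entropy by $\ell(n)(D_n+1)\ln n+o(N)$. Hence $K_n\ge1-o(1)$.

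Thus each term carries at most about $D_n\ln n$ nats. The amount is asymptotically the same for terms of dimension $D_n$ and $D_n-1$, although the former have twice as many points.

\subsection{Sampling a preimage from the posterior}\label{sub:posterior}

To meet the entropy bound, we select terms as if $f$ were the projection of a random hypergraph and we were drawing a preimage from the posterior. This picture motivates the weights below; the proofs use only their definition.

While a cover is being built, each point with $f(x)=1$ is either \emph{covered} or \emph{open}. Suppose it is covered with probability $v<1$. For a parameter $\gamma\in(0,1/2]$, define
\begin{equation}\label{eq:weight}
w(x)=\begin{cases}
0&\text{if } f(x)=0,\\
2\gamma&\text{if $x$ is covered},\\
2(1-\gamma v)/(1-v)&\text{if $x$ is open}.
\end{cases}
\end{equation}
Then $\E w(x)=1$. We add a cube at a rate proportional to the product of the weights of its points. For $\gamma=1/2$, the weight is the posterior rate of new terms at a point that lies in a Poisson number of terms with mean $\ln2$. A smaller $\gamma$ favors open points more strongly.

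The information spent on one point of a selected cube is
\[
\kappa_\gamma(v)=\E[w(x)\ln w(x)]=\ln2+\KL(\gamma v\|v).
\]
This function is convex and increasing in $v$. For $\gamma=1/2$ it is convenient to use
\begin{equation}\label{eq:J}
J(u)=\ln2-e^{-u}h(e^u/2),\qquad J'(u)=-e^{-u}\ln(1-e^u/2).
\end{equation}
The function $J$ is increasing and strictly convex on $(-\infty,\ln2]$, with $J(0)=0$ and $J'(0)=J(\ln2)=\ln2$. If $v=2(1-e^{-u})$, then $\kappa_{1/2}(v)=J'(u)$. So this choice spends exactly the entropy of $f$ in total.

\subsection{Averaging the cost over a cube}\label{sub:average}

The difficulty is that $\kappa_\gamma(v)$ grows with $v$. If all points advance together, then early cubes use less than their $D_n\ln n$ nats, while late cubes of the same size need more and cannot be found.

We therefore give each point its own clock, delayed by a weighted sum of its coordinates. Every cube that we use contains equally many points from each stage of the process, so only the \emph{average} cost must be affordable. This is the principle of spatial coupling from coding theory~\cite{FZ,KRU}, which has also been applied to OR measurements in group testing~\cite{CGHL}.

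We use cubes of two consecutive dimensions, called types $0$ and $1$.

\begin{definition}
A \emph{schedule} assigns to each type $k\in\{0,1\}$ an intensity $\mu_k\ge0$, a parameter $\gamma_k\in(0,1/2]$ and a window $T_k=[t_k,t_k+1)$. Types with $\mu_k=0$ are ignored. Let $v$ solve
\[
v'(t)=2\sum_k\mu_k(1-\gamma_kv(t))\ind{t\in T_k},\qquad v(-\infty)=0.
\]
We require that $v(+\infty)=1$. The \emph{cost} of type $k$ is $c_k=\int_{T_k}\kappa_{\gamma_k}(v(t))\,dt$.
\end{definition}

The next theorem is the main construction. It is proved in Appendix~\ref{app:process}.

\begin{theorem}\label{thm:schedule}
Let $D=D(n)\to\infty$ be integers and let $s=2^D$. Suppose that $D\ln n/s\to\beta\in(0,\infty)$. If a fixed schedule satisfies $c_k<2^k\beta$ for each type, then
\[
\ell(n)\le(\mu_0+2\mu_1+o(1))N/s.
\]
\end{theorem}

It remains to choose the schedule, which we do in Appendix~\ref{app:schedules}.

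\begin{lemma}\label{lem:schedules}
For each $\beta\in(\ln2,2\ln2]$ there is a schedule with $c_k=2^k\beta$ for each type and $\beta(\mu_0+2\mu_1)\le K_*\ln2$. If $0.9\le\beta\le1$, there is such a schedule with $\beta(\mu_0+2\mu_1)=\ln2$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:tight} and~\ref{thm:upper}]
It suffices to consider subsequences on which $\sigma_n\to\sigma$. If $\sigma<1$, take $D=D_n$, so that $\beta=(\ln2)/\sigma$. If $\sigma=1$, take $D=D_n-1$, so that $\beta=2\ln2$. In both cases $\beta\in(\ln2,2\ln2]$ and $\Lambda/s\to\beta/\ln2$.

Fix $\beta'\in(\ln2,\beta)$. Apply Theorem~\ref{thm:schedule} to the schedule that Lemma~\ref{lem:schedules} gives for $\beta'$. This yields $K_n\le(\beta/\beta')K_*+o(1)$, and letting $\beta'\to\beta$ proves Theorem~\ref{thm:upper}. If $\ln2\le\sigma\le0.77$, then $0.9<\beta\le1$, so we may replace $K_*$ by $1$. The matching lower bound is in Subsection~\ref{sub:entropy}.
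\end{proof}

\subsection{Impossibility of attaining the entropy bound at every phase}\label{sub:gap}

When the phase is close to $1$, implicants of dimension $D_n$ are scarce. We show that a DNF attaining the entropy bound has few such terms. We also show that its smaller terms cannot avoid the points that these terms already cover.

Suppose that Theorem~\ref{thm:gap} fails. Then along some subsequence we have $\sigma_n\to\sigma\in[0.95,1)$ and $K_n\le1+o(1)$. Put $D=D_n$, $s=2^D$ and $\beta=(\ln2)/\sigma\in(\ln2,0.73)$. Fix a shortest DNF for each $f$. Let $\cH_0$ consist of its terms of dimension $D$, and $\cH_1$ of its terms of smaller dimension. Let $m_k=\E|\cH_k|$. On a further subsequence $m_kD\ln n/N\to R_k$, where $R_0+R_1\le\ln2$.

Since $\sigma>1/2$, the bound~\eqref{eq:large} is $o(1)$ for $d=D+1$. So the projection of $\cH_0\cup\cH_1$ differs from $f$ at $o(N)$ points on average, and $H(\cH_0,\cH_1)\ge N\ln2-o(N)$. Lemma~\ref{lem:count} gives $H(\cH_k)\le(R_k+o(1))N$. All of these inequalities must therefore be asymptotic equalities:
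\begin{equation}\label{eq:equal}
R_0+R_1=\ln2,\qquad H(\cH_k)=(R_k+o(1))N,\qquad I(\cH_0;\cH_1)=o(N).
\end{equation}
In Appendix~\ref{app:lower} we deduce two further constraints in this setting.

\begin{lemma}\label{lem:few}
$R_0\le 2\beta(\beta-\ln2)/(1-\ln2)$.
\end{lemma}

\begin{lemma}\label{lem:many}
$R_1\ge\beta(1-1.64R_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Combining the lemmas with $R_0+R_1=\ln2$ gives
\[
\beta-\ln2\le(1.64\beta-1)R_0\le\frac{2\beta(1.64\beta-1)}{1-\ln2}\,(\beta-\ln2).
\]
For $\ln2<\beta<0.73$ the fraction is less than $0.94$, which is a contradiction.
\end{proof}

\section{Future directions}

Several questions remain open.
\begin{enumerate}
\item Is $K_n$ asymptotically a function of the phase, away from the endpoints $1/2$ and $1$? If so, is this function obtained by optimizing over schedules, and is $\limsup K_n=K_*$?
\item For exactly which phases is the entropy bound attained? We do not know whether it can be attained for a phase below $\ln2$.
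\item One may require the terms to be pairwise disjoint. What replaces Kuznetsov's constant in that problem?
\end{enumerate}

\appendix

\section{The covering process}\label{app:process}

This appendix proves Theorem~\ref{thm:schedule}. Its hypothesis implies that $D\sim\lg\lg n$ and $s=\Theta(D\ln n)$. Set
\[
\zeta=s^{-2},\qquad \nu=\lfloor n/D\rfloor,\qquad r=\lceil2\lg D\rceil,\qquad L=2^r.
\]
The numbers $s$, $1/\zeta$, $L$ and $3^D$ are bounded by powers of $\ln n$, so such factors can be absorbed into $\xi$. Implicit constants may depend on the schedule and on $\beta$.

We first multiply both intensities by a common factor less than $1$, chosen so that $v(+\infty)=1-\zeta$. This lowers $v$ pointwise, so it does not increase the costs. We keep the notation $\mu_k$, $v$, $c_k$ for the modified schedule. There is then a constant $\epsilon>0$ such that, for large $n$,
\begin{equation}\label{eq:slack}
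2^{D-k}c_k\le(1-3\epsilon)D\ln\nu .
\end{equation}

\subsection{Local times}

Fix disjoint sets $V_1,\dots,V_D$ of $\nu$ coordinates each. A cube has \emph{type $k$} if it has dimension $D-k$ and one free coordinate in each of $V_1,\dots,V_{D-k}$. Define
\[
\tau(x)=\frac1L\sum_{j=1}^r2^{j-1}\sum_{i\in V_j}x_i,\qquad\tau(C)=\max_{x\in C}\tau(x).
\]
At time $t$, the \emph{local time} of $x$ is $t-\tau(x)$. A cube $C$ of type $k$ is \emph{active} when $0\le t-\tau(C)-t_k<1/L$.

If $C$ has free coordinates $i_j\in V_j$, then for $x\in C$,
\begin{equation}\label{eq:offset}
\tau(C)-\tau(x)=\frac1L\sum_{j=1}^r2^{j-1}(1-x_{i_j}).
\end{equation}
Divide $T_k$ into $L$ equal intervals. By~\eqref{eq:offset}, each of them contains the local times of exactly $|C|/L$ points of an active cube $C$. The function $\kappa_{\gamma_k}(v(\cdot))$ is nondecreasing and at most $\ln(2/\zeta)=O(D)$. On each interval but the last, bound it by its average over the next interval. Together with~\eqref{eq:slack}, this gives
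\begin{equation}\label{eq:budget}
\sum_{x\in C}\kappa_{\gamma_k}\bigl(v(t-\tau(x))\bigr)\le|C|\,(c_k+O(D/L))\le(1-2\epsilon)D\ln\nu .
\end{equation}

The following notation refers to a fixed time $t$ and type $k$, which we usually suppress. Let $P$ be the set of points whose local time lies in $T_k$, and let $\Delta=\nu^{D-k}/L$. For $x\in P$, write the number of active cubes containing $x$ as $\alpha_x\Delta$. Clearly $\alpha_x\le L$.

Call $x$ \emph{balanced} if it has $\nu/2\pm\nu^{2/3}$ ones in each of $V_1,\dots,V_r$. By Hoeffding's inequality, at most $\xi N$ points are unbalanced. By~\eqref{eq:offset}, a cube of type $k$ through $x\in P$ is active exactly when $(x_{i_1},\dots,x_{i_r})$ equals one prescribed string. Hence
\begin{equation}\label{eq:alpha}
\alpha_x=(1\pm2\nu^{-1/3})^r=1\pm\xi\qquad\text{for balanced }x\in P.
\end{equation}

\subsection{Definition of the process}

For $x\in P$, define $w(x)$ by~\eqref{eq:weight} with $\gamma=\gamma_k$ and $v=v(t-\tau(x))$. Nonzero weights lie in $[2\gamma_k,2/\zeta]$. For $S\subset P$, let $W(S)=\prod_{x\in S}w(x)$. An active cube is \emph{light} if each of its faces $B$ satisfies $W(B)\le\nu^{(1-\epsilon)D}$. For distinct $x,y\in P$, let
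\[
Y_x=\frac1\Delta\sum_{\text{light }C\ni x}W(C\setminus\{x\}),\qquad
Y_{xy}=\frac1\Delta\sum_{\text{light }C\ni x,y}W(C).
\]
A light cube is \emph{admissible} if $Y_x\le1+\zeta$ and $Y_{xy}\le n^{-1/2}$ for all distinct points $x,y$ in it. Let
\[
Z(x)=\frac1\Delta\sum_{\text{admissible }C\ni x}W(C).
\]
If this sum is nonempty then $Y_x\le1+\zeta$. So in all cases $Z(x)\le(1+\zeta)w(x)$.

Given $f$, start with every point of $f^{-1}(1)$ open. Run the following continuous-time Markov chain, in which a point becomes covered as soon as a term containing it is added. For each type $k$:
\begin{enumerate}
\item Each admissible cube $C$ is added at rate $\mu_kW(C)/((1+\zeta)\Delta)$.
\item Each open $x\in P$ is added as a singleton at rate $\mu_k\bigl(w(x)-Z(x)/(1+\zeta)\bigr)$.
\end{enumerate}
For fixed $n$ the rates are nonnegative and bounded, and they vanish outside a bounded time interval. At the end, add every remaining open point as a singleton. Since $W(C)>0$ only for implicants, the result is a DNF for $f$.

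The second rule is an equalizing step of the kind used in nibble arguments; see for example~\cite{GPW}. It ensures that an open point $x$ is covered at the deterministic rate
\begin{equation}\label{eq:hazard}
\lambda_x(t)=\sum_k\mu_k\frac{2(1-\gamma_kv)}{1-v}\,\ind{t-\tau(x)\in T_k}=\frac{v'}{1-v},
\end{equation}
where $v$ and $v'$ are evaluated at $t-\tau(x)$. So a point of $f^{-1}(1)$ is open at time $t$ with probability exactly $1-v(t-\tau(x))$. In particular, the formulas for $\E w(x)$ and $\E[w(x)\ln w(x)]$ in Subsection~\ref{sub:posterior} hold. Here and below, expectations are over both $f$ and the chain.

\subsection{Approximate independence}

\begin{lemma}\label{lem:indep}
Fix a time $t$ and a set $S$ of at most $2s$ points. For $x\in S$ let $g_x=a_xf(x)+b_x\ind{x\text{ is open}}$, where $a_x,b_x\ge0$ are deterministic. Then
\[
\prod_{x\in S}\E g_x\le\E\prod_{x\in S}g_x\le(1+\xi)\prod_{x\in S}\E g_x .
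\]
\end{lemma}

\begin{proof}
Condition on $f$, with $f=1$ on $S$, and let $S'\subset S$. While all of $S'$ is open, the rate at which some point of $S'$ gets covered is at most $\sum_{x\in S'}\lambda_x$. By Bonferroni's inequality, it falls short of this sum by at most the sum, over pairs in $S'$, of the rate of cubes containing the pair. By admissibility each such rate is $O(n^{-1/2})$, and it vanishes outside a set of times of measure at most $2$. Integrating and using~\eqref{eq:hazard} gives
\[
1\le\frac{\Pr[S'\text{ is open at time }t\mid f]}{\prod_{x\in S'}(1-v(t-\tau(x)))}\le\exp\bigl(O(s^2n^{-1/2})\bigr).
\]
Now expand the product of the $g_x$ and use the independence of the values of $f$.
\end{proof}

An open point has at least the weight it would have if covered. So Lemma~\ref{lem:indep} applies to all positive powers of the weights. In particular, $1\le\E W(S)\le1+\xi$ whenever $S\subset P$ and $|S|\le2s$.

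\begin{lemma}\label{lem:light}
For every active cube $C$, we have $\E[W(C)\ind{C\text{ is not light}}]\le\xi$.
\end{lemma}

\begin{proof}
Let $\eta=D^{-3}$. Under the probability measure with density $w(x)$, the variable $\ln w(x)$ lies in an interval of length $O(D)$ and has mean $\kappa_x=\kappa_{\gamma_k}(v(t-\tau(x)))\ge0$. Hoeffding's lemma gives $\E w(x)^{1+\eta}\le\exp(\eta\kappa_x+O(\eta^2D^2))$. For a face $B$ of $C$, Lemma~\ref{lem:indep} and~\eqref{eq:budget} then give
\begin{align*}
\E\bigl[W(C)\ind{W(B)>\nu^{(1-\epsilon)D}}\bigr]
&\le\nu^{-\eta(1-\epsilon)D}\,\E[W(C)W(B)^\eta]\\
&\le2\exp\bigl(-\eta\epsilon D\ln\nu+O(\eta^2D^2s)\bigr)\\
&=\exp\bigl(-\Omega(D^{-2}\ln n)\bigr).
\end{align*}
Sum over the at most $3^D$ faces.
\end{proof}

\subsection{Overlapping cubes}

As in the variance computation for cliques in \cite[Appendix C]{BGPY}, we classify pairs of candidate hyperedges by their overlap.

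\begin{lemma}\label{lem:overlap}
Let $C$ be active and let $x\in C$. Then
\[
\frac1\Delta\sum_{C'}\E\bigl[\ind{C\text{ is light}}\,W(C)W(C')\bigr]\le n^{-1+o(1)},
\]
where the sum is over active cubes $C'\ni x$ of the same type with $|C\cap C'|\ge2$.
\end{lemma}

\begin{proof}
The intersection $B=C\cap C'$ is a face of some dimension $j\ge1$. There are at most $\binom Dj\nu^{D-k-j}\le\Delta L(D/\nu)^j$ cubes $C'$ for each $j$. We have $W(C)W(C')=W(B)W(C\cup C')$ and $\E W(C\cup C')\le2$.

If $j\le D-3\lg D$, then $W(B)\le(2/\zeta)^{s/D^3}=n^{o(1)}$. These $j$ contribute $n^{-1+o(1)}$ in total. If $j>D-3\lg D$, then lightness gives $W(B)\le\nu^{(1-\epsilon)D}$. These $j$ contribute $\nu^{-(\epsilon-o(1))D}$ in total.
\end{proof}

\begin{lemma}\label{lem:mass}
At every time and for each type,
\[
\sum_{x\in P}\E Z(x)\ge(1-\xi)|P|-3sL\,\bigl|\{x\in P:x\text{ is unbalanced}\}\bigr|.
\]
\end{lemma}

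\begin{proof}
Fix an active cube $C$. By Lemma~\ref{lem:overlap} and Markov's inequality, for distinct $x,y\in C$,
\[
\E\bigl[W(C)\ind{C\text{ is light},\ Y_{xy}>n^{-1/2}}\bigr]\le n^{-1/2+o(1)}.
\]
Together with Lemma~\ref{lem:light}, this shows that imposing lightness and all the conditions on pairs leaves $C$ with expected weight at least $1-\xi$. The condition on $Y_x$ removes light cubes of total weight at most $\Delta w(x)Y_x\ind{Y_x>1+\zeta}$, and each has at most $s$ points. Therefore
\begin{equation}\label{eq:loss}
\sum_{x\in P}\E Z(x)\ge(1-\xi)\sum_{x\in P}\alpha_x-s\sum_{x\in P}\E\bigl[w(x)Y_x\ind{Y_x>1+\zeta}\bigr].
\end{equation}

Lemmas~\ref{lem:indep} and~\ref{lem:light} give $\E[w(x)Y_x]=(1\pm\xi)\alpha_x\le2L$. This bound suffices for unbalanced $x$.

For balanced $x$, expand $\E[w(x)Y_x^2]$ as a sum over pairs $C,C'$. If $C\cap C'=\{x\}$, the term is at most $\Delta^{-2}\E W(C\cup C')\le(1+\xi)\Delta^{-2}$. For the other pairs, use
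\[
w(x)W(C\setminus\{x\})W(C'\setminus\{x\})\le W(C)W(C')/(2\gamma_k)
\]
and Lemma~\ref{lem:overlap}. By~\eqref{eq:alpha} we obtain $\E[w(x)Y_x^2]\le1+\xi$. Since $\E w(x)=1$ and $\E[w(x)Y_x]\ge1-\xi$, it follows that $\E[w(x)(Y_x-1)^2]\le\xi$. Hence
\[
\E\bigl[w(x)Y_x\ind{Y_x>1+\zeta}\bigr]\le\frac{1+\zeta}{\zeta^2}\,\E[w(x)(Y_x-1)^2]\le\xi .
\]
Substituting these bounds and~\eqref{eq:alpha} into~\eqref{eq:loss} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schedule}}

There are $N\nu^{D-k}/2^{D-k}$ cubes of type $k$. Each is active for time $1/L$, during which its expected rate is at most $(1+\xi)\mu_k/\Delta$. So the first rule adds at most $(1+\xi)2^k\mu_kN/s$ cubes of type $k$ on average.

The expression $w(x)-Z(x)/(1+\zeta)$ is nonnegative for every $x\in P$, open or not. By Lemma~\ref{lem:mass}, the expected total rate of the second rule for type $k$ is therefore at most
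\[
\mu_k\Bigl(|P|-\frac1{1+\zeta}\sum_{x\in P}\E Z(x)\Bigr)\le O(\zeta)|P|+O(sL)\,\bigl|\{x\in P:x\text{ is unbalanced}\}\bigr|.
\]
Each point belongs to $P$ for one unit of time, and at most $\xi N$ points are unbalanced. So the second rule adds $O(\zeta N)$ singletons on average. The expected number of points that are open at the end is $\zeta N/2$. Since $\zeta=s^{-2}$, the expected length of the DNF is at most $(\mu_0+2\mu_1+o(1))N/s$. \qed

\section{Construction of schedules}\label{app:schedules}

This appendix proves Lemma~\ref{lem:schedules}. If $c_k=2^k\beta$ for each type, then $\beta(\mu_0+2\mu_1)=\sum_k\mu_kc_k$. We call this sum the \emph{rate} of the schedule.

\subsection{One type}

Suppose that a type with parameter $\gamma$ runs alone and raises $v$ from $a$ to $b$. Its intensity, rate and cost are
\[
M_\gamma(a,b)=\int_a^b\frac{dv}{2(1-\gamma v)},\qquad
R_\gamma(a,b)=\int_a^b\frac{\kappa_\gamma(v)\,dv}{2(1-\gamma v)},\qquad
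c_\gamma(a,b)=\frac{R_\gamma(a,b)}{M_\gamma(a,b)}.
\]
Direct computation gives
\[
\kappa_\gamma(v)=\ln(2\gamma)+(1-\gamma v)\ln\frac{1-\gamma v}{\gamma(1-v)},\qquad
\frac{\partial}{\partial\gamma}\,\frac{\kappa_\gamma(v)}{1-\gamma v}=\frac{v\ln(2\gamma)}{(1-\gamma v)^2}.
\]
The second identity shows that $R_\gamma(a,b)$ is nonincreasing in $\gamma\in(0,1/2]$. Using the first, we find
\[
M_\gamma(0,1)=\frac{-\ln(1-\gamma)}{2\gamma},\qquad c_\gamma(0,1)=\ln(2\gamma)-\frac{h(\gamma)}{\ln(1-\gamma)}.
\]
Thus $c_{1/2}(0,1)=1$ and $R_{1/2}(0,1)=\ln2$, while $c_{\gamma_*}(0,1)=2\ln2$ and $R_{\gamma_*}(0,1)=K_*\ln2$.

If $1\le\beta\le2\ln2$, use only type $0$, and choose $\gamma\in[\gamma_*,1/2]$ with $c_\gamma(0,1)=\beta$. The rate is at most $K_*\ln2$. For $\beta=1$ we take $\gamma=1/2$, and the rate is $\ln2$.

\subsection{Two types}

Now suppose $\ln2<\beta<1$. The ratio $J(u)/u$ increases from $\ln2$ to $1$ on $(0,\ln2]$. Let $u_\beta$ be the point where it equals $\beta$, and let $m=(1/\beta-1)\ln2$.

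\medskip
\noindent\textbf{Case 1: $u_\beta\ge\ln2-m$.}

Take $\gamma_0=\gamma_1=1/2$, $\mu_0=\ln2-m$ and $\mu_1=m$. If $u$ is the total intensity accumulated so far, then $v=2(1-e^{-u})$ and $\kappa_{1/2}(v)=J'(u)$. So for any placement of the windows, $v(+\infty)=1$ and the rate is $J(\ln2)=\ln2$.

If $T_0$ precedes $T_1$, then $c_0=J(\mu_0)/\mu_0\le\beta$. If $T_0$ follows $T_1$, then $c_0\ge1$ by convexity. By dominated convergence, $c_0$ varies continuously as one window slides past the other. Some placement therefore gives $c_0=\beta$. For this placement $mc_1=\ln2-\beta(\ln2-m)=2\beta m$, as required.

We check that this case includes all $\beta\in[0.9,1)$. For these $\beta$ we have $m\le0.078$. The condition of the case is equivalent to $\ln2-J(\ln2-m)\ge2\beta m$, and
\[
\ln2-J(\ln2-m)=\frac12\Bigl(m+(e^m-1)\ln\frac1{1-e^{-m}}\Bigr)\ge\frac m2\Bigl(1+\Bigl(1+\frac m2\Bigr)\ln\frac1m\Bigr).
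\]
So it suffices to show that
\[
\Phi(m)=\frac12\Bigl(1+\Bigl(1+\frac m2\Bigr)\ln\frac1m\Bigr)-\frac2{1+m/\ln2}
\]
is positive on $(0,0.078]$. This holds because $\Phi(0.078)>0.02$ and, on this interval, $\Phi'(m)\le-\frac1{4m}-\frac14+\frac2{\ln2}<0$.

\medskip
\noindent\textbf{Case 2: $u_\beta<\ln2-m$.}

By the preceding paragraph, $\beta<0.9$. Let $a=2(1-e^{-u_\beta})$. Run type $0$ first, with $\gamma_0=1/2$, until $v=a$. Its cost is $c_{1/2}(0,a)=\beta$. The condition of this case says that $c_{1/2}(a,1)<2\beta$. We claim that
\begin{equation}\label{eq:claim}
c_{\gamma_*}(a,1)\ge2\beta .
\end{equation}
Given the claim, choose $\gamma_1\in[\gamma_*,1/2]$ with $c_{\gamma_1}(a,1)=2\beta$, and run type $1$ from $a$ to $1$. The rate is $R_{1/2}(0,a)+R_{\gamma_1}(a,1)\le R_{\gamma_*}(0,1)=K_*\ln2$.

To prove~\eqref{eq:claim}, first suppose $a\le1/2$. Convexity gives $\kappa_\gamma(v)-\ln2\le2v\,\KL(\gamma/2\|1/2)$ for $v\le1/2$. Hence
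\[
c_\gamma(0,a)-\ln2\le\frac{\KL(\gamma/2\|1/2)}{1-\gamma/2}\,a\le
\begin{cases}0.175a&\text{if }\gamma=1/2,\\0.46a&\text{if }\gamma=\gamma_*.\end{cases}
\]
Write $M=M_{\gamma_*}(0,a)$. Since $c_{\gamma_*}(0,1)=2\ln2$ and $M_{\gamma_*}(0,1)<0.545$,
\begin{equation}\label{eq:tail}
c_{\gamma_*}(a,1)-2\ln2=\frac{M}{M_{\gamma_*}(a,1)}\bigl(2\ln2-c_{\gamma_*}(0,a)\bigr)\ge\frac{0.463\,M}{0.545-M}.
\end{equation}
As $M\ge a/2$, this is at least $0.42a$. On the other hand, $2\beta-2\ln2\le0.35a$.

Next suppose $a>1/2$. We have $M_{\gamma_*}(0,1/2)>0.26$. Applying~\eqref{eq:tail} with $1/2$ in place of $a$, and using that $\kappa_{\gamma_*}$ is increasing, gives
\[
c_{\gamma_*}(a,1)\ge c_{\gamma_*}(1/2,1)\ge2\ln2+0.42>1.8>2\beta .
\]
This proves~\eqref{eq:claim} and Lemma~\ref{lem:schedules}. \qed

\section{Entropy of the two classes of terms}\label{app:lower}

We work in the setting of Subsection~\ref{sub:gap}, where~\eqref{eq:equal} holds.

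\subsection{Proof of Lemma~\ref{lem:few}}

We compare the information that $\cH_0$ holds about $f$ with the information it holds about a degraded copy of $f$. The reduction to one coordinate is the standard one from source coding with side information~\cite{AK}.

Let $\mu=R_0/\beta=\lim m_0s/N$. Order the points of $\{0,1\}^n$. For an independent uniformly random point $x$, let
\[
z=2\Pr[f(x)=0\mid x,\,\cH_0,\,(f(y))_{y<x}].
\]
Then $0\le z\le2$ and $\E z=1$. Since $\cH_0$ is a function of $f$, the chain rule and~\eqref{eq:J} give
\begin{equation}\label{eq:jensen}
\frac{H(\cH_0)}N=\frac{I(\cH_0;f)}N=\ln2-\E h(z/2)=\E[zJ(\ln z)]\ge J(\E[z\ln z]).
\end{equation}
The last step is Jensen's inequality for the measure with density $z$. Outcomes with $z=0$ contribute zero to the last two expectations.

Fix $\eta\in(0,1)$. Obtain $g$ from $f$ by keeping each zero independently with probability $\eta$ and changing the other zeros to ones. The values of $g$ are independent, and each is zero with probability $\eta/2$. Every member of $\cH_0$ is an implicant of $g$. The expected number of implicants of $g$ of dimension $D$ is at most $Nn^De^{-\eta s/2}$. So Lemma~\ref{lem:count} gives $H(\cH_0\mid g)\le(R_0-\eta\mu/2+o(1))N$. By~\eqref{eq:equal},
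\[
I(\cH_0;g)\ge(\eta\mu/2-o(1))N.
\]
Given $\cH_0$ and $(f(y))_{y<x}$, the values $(g(y))_{y<x}$ are independent of $g(x)$. Hence
\begin{align*}
I(\cH_0;g)&\le\sum_xI\bigl(\cH_0,(f(y))_{y<x};\,g(x)\bigr)\\
&=N\,\E\,\KL(\eta z/2\|\eta/2)\le N\Bigl(\frac\eta2\E[z\ln z]+\eta^2\Bigr).
\end{align*}
Letting $n\to\infty$ and then $\eta\to0$ shows that $\liminf\E[z\ln z]\ge\mu$. In particular $\mu\le\ln2$, and~\eqref{eq:jensen} gives $\beta\mu=R_0\ge J(\mu)$.

For $0\le u<\ln2$, put $y=e^u-1$. Then
\[
-\ln(2-e^u)=-\ln(1-y)\ge y+y^2/2\ge(1+y)\ln(1+y)=ue^u .
\]
So $J'(u)\ge e^{-u}\ln2+u\ge\ln2+(1-\ln2)u$. Integrating gives $\beta\mu\ge\mu\ln2+(1-\ln2)\mu^2/2$. Thus $\mu\le2(\beta-\ln2)/(1-\ln2)$. \qed

\subsection{Proof of Lemma~\ref{lem:many}}

We use the wringing method of Dueck~\cite{Due}, in the way that Ahlswede~\cite{Ahl} applied it to two descriptions without excess rate.

Let $X$ and $Y$ be the projections of $\cH_0$ and $\cH_1$. By~\eqref{eq:equal}, there is a positive sequence $\theta\to0$ with $I(X;Y)\le\theta^2N$. For any random variable $V$ and any point $x$, the chain rule gives
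\[
I(X;Y\mid V)\ge I(X(x);Y(x)\mid V)+I(X;Y\mid V,X(x),Y(x)).
\]
Start with $V$ trivial. While some point satisfies $I(X(x);Y(x)\mid V)>\theta$, append $(X(x),Y(x))$ to $V$. This stops after at most $\theta N$ steps. At that stage $H(V)=o(N)$, and $I(X(x);Y(x)\mid V)\le\theta$ for every $x$. Since the values of $f$ are independent, we also have $\sum_xI(f(x);V)\le H(V)=o(N)$.

Let $x$ be an independent uniformly random point. The conditional law of $(X(x),Y(x),f(x))$ given $(x,V)$ is a random element of a compact simplex. Pass to a subsequence on which it converges in distribution. By the preceding bounds, in the limit the first two bits are almost surely independent and the third is fair. The third bit is the OR of the first two, because $X\vee Y$ differs from $f$ at $o(N)$ points on average. Let $a$ and $b$ be the means of the first two bits under the limiting law. Then $(1-a)(1-b)=1/2$ almost surely, and so $b\le1/2$.

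We have $H(f\mid X,V)\ge(\ln2-R_0-o(1))N$. By subadditivity,
\[
H(f\mid X,V)\le\sum_xH(f(x)\mid X(x),V)=\bigl(\E[(1-a)h(b)]+o(1)\bigr)N .
\]
Therefore
\[
R_0\ge\E\Bigl[\ln2-\frac{h(b)}{2(1-b)}\Bigr].
\]
The function in brackets vanishes at $b=1/2$ and has derivative $-\ln(1/b)/(2(1-b)^2)$. Moreover, $0.41\ln(1/b)\ge(1-b)^2$ on $(0,1/2]$. Indeed, the difference is smallest where $b(1-b)=0.205$, and there it exceeds $0.003$. It follows that $R_0\ge(1/2-\E b)/0.82$.

Finally, each member of $\cH_1$ has at most $s/2$ points, so $\E b\le\lim m_1s/(2N)=R_1/(2\beta)$. Combining the last two inequalities gives $R_1\ge\beta(1-1.64R_0)$. \qed

\end{document}
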